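\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\dist{{\rm dist}}

\title{Asymptotic spanning trees and Hamilton cycles in finite transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the family of all finite connected vertex-transitive graphs has asymptotic spanning trees, and that the finite Cayley graphs of the groups satisfying any fixed law are asymptotically hamiltonian. Neither statement needs a bound on the degrees. In particular, hypercubes are asymptotically hamiltonian, and they contain induced cycles that come within a bounded distance of every vertex. This answers questions raised in \cite{G}.
\end{abstract}

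\vspace{0.3in}

A well-known conjecture says that every finite connected Cayley graph with at least three vertices has a Hamilton cycle. Georgakopoulos \cite{G} proposed a version of it that is invariant under quasi-isometries. Call a subgraph {\it $R$-dense} if every vertex is within distance $R$ of it. Call a cycle or a tree {\it $(d,D)$-injective} if any two of its vertices at distance at most $d$ in the ambient graph are joined in it by a path of ambient diameter at most $D$. A family of finite graphs is {\it asymptotically hamiltonian} if for every $d$ there are $D$ and $R$ such that each member has an $R$-dense $(d,D)$-injective cycle. Here a single vertex counts as a cycle. With trees in place of cycles one gets {\it asymptotic spanning trees}.

Problem 1.3 of \cite{G} asks whether the family of all finite connected Cayley graphs is asymptotically hamiltonian, and Section 1.7 there leaves open the weaker question about trees. We settle the question about trees, and we solve the problem about cycles in every proper variety of groups. Our trees and cycles $H\subset G$ will satisfy
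\begin{equation}\label{main}
\dist_H(u,v)\leq K\,\dist_G(u,v)\qquad\text{for all } u,v\in H \text{ with }\dist_G(u,v)\leq d,
\end{equation}
so they will be $(d,Kd)$-injective.

\begin{theorem}\label{trees}
There is an absolute constant $K$, and for every $d$ there is an $R$, such that every finite connected vertex-transitive graph contains an $R$-dense tree satisfying \eqref{main}.
\end{theorem}

A group {\it satisfies the law} $w$, where $w$ is a nontrivial element of a free group, if $w$ evaluates to the identity under every substitution.

\begin{theorem}\label{cycles}
For every law $w$ there is a $K$, and for every $d$ there is an $R=R(w,d)$, such that the following holds. If a finite connected graph has a vertex-transitive group of automorphisms satisfying $w$, then it contains an $R$-dense cycle satisfying \eqref{main}.
\end{theorem}

Theorem \ref{cycles} applies to abelian groups, to solvable groups of bounded derived length and to groups of bounded exponent, with arbitrary generating sets. It does not solve Problem 1.3 of \cite{G} for all finite groups. Our way of merging cycles needs short detours around balls, and graphs of large girth have none.

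In \cite{G}, asymptotic hamiltonicity was established for square grids and was shown to pass to Cartesian products of two sequences. This does not reach the hypercubes $Q_n$, where the number of factors is unbounded. Ordinary Hamilton cycles, which exist in abelian Cayley graphs, need not be coarsely injective. The next corollary solves Problems 1.5 and 1.6 of \cite{G}, the second of which is a variant of the snake-in-the-box problem.

\begin{corollary}\label{cube}
The hypercubes are asymptotically hamiltonian. There is an $R$ such that $Q_n$ has an $R$-dense induced cycle for every $n\geq2$.
\end{corollary}

Throughout, $G=(V,E)$ is finite and connected, $\dist=\dist_G$, and $B(v,r)$ is the closed ball. A {\it $t$-chain} is a finite sequence of points with consecutive distances at most $t$. A set is {\it $t$-connected} if any two of its points are joined by a $t$-chain within the set. An {\it $r$-net} is a maximal set of vertices with pairwise distances greater than $r$; it is $r$-dense and $(2r+1)$-connected. We assume familiarity with ultralimits of metric spaces, see e.g.\ \cite{DS}.

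We use two classical results. By Sekanina's theorem \cite{S}, the cube of a finite connected graph has a Hamilton path. By Menger's theorem for continua \cite{W}, two disjoint closed subsets of a Peano continuum are joined by two disjoint arcs, unless some point lies on every path between them.

We also use the following observation twice. Given an antisymmetric function on the oriented edges of a graph, {\it a shortest closed walk with nonzero sum is an isometric cycle}. Indeed, a shortcut would split it into two shorter closed walks, and one of these would have nonzero sum.

For the next three lemmas fix a positive integer $s$, the scale of the construction. For $K\geq1$, say that a subgraph $F$ is {\it $K$-tame} if $\dist_F(u,v)\leq K\dist(u,v)$ whenever $u,v\in F$ and $\dist(u,v)\leq s/K$. The condition gets weaker as $K$ grows. Distinct components of a $K$-tame graph are more than $s/K$ apart, and a path in a $K$-tame tree is $K$-tame.

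\begin{lemma}\label{join}
Let $F$ be a nonempty $K$-tame subgraph.
\begin{enumerate}
\item If $P$ is a shortest path from some vertex to $F$, then $F\cup P$ is $3K$-tame.
\item Let $s\geq3K$. Divide the components of $F$ into two classes, and let $\gamma$ be a geodesic from one class to the other. Then there is a path $Q$ from one class to the other, meeting $F$ only in its ends, such that $F\cup Q$ is $6K$-tame. It has length at most $|\gamma|+s$ and lies within $s/K$ of $\gamma$.
\item Let $F$ consist of two disjoint paths $A$ and $B$. Let $w_0,\dots,w_n$ be a $t$-chain from $A$ to $B$, where $t\geq s/K$ and $s\geq3^{n+1}K$. Then $F$ is contained in a $3^{n+2}K$-tame tree whose other vertices are within $2t$ of the chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a$ be the end of $P$ in $F$. For $u\in P$ and $v\in F$ we have $\dist(u,a)\leq\dist(u,v)$, so $\dist(a,v)\leq2\dist(u,v)$. If $\dist(u,v)\leq s/(3K)$, the route through $a$ gives $\dist_{F\cup P}(u,v)\leq(1+2K)\dist(u,v)$. The other pairs are clear.

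(2) Put $h=\lfloor s/(3K)\rfloor$, so that $2h+1\leq3h\leq s/K<6h$. A vertex is within $h$ of at most one component, and adjacent vertices cannot be within $h$ of different components. Hence $\gamma$ has a subpath $\gamma'$ whose inner vertices are farther than $h$ from $F$, and whose ends are at distance $h$ from components of different classes. Join its ends to these components by two geodesics of length $h$, called legs. The legs are more than $h$ apart, and together with $\gamma'$ they form the path $Q$.

Consider $u,v\in F\cup Q$ with $\dist(u,v)\leq s/(6K)<h$. If $u\in Q$ and $v\in F$, then $u$ is on a leg and (1) applies. Suppose that $u$ is on the leg that meets $\gamma'$ at $p$, and that $v\in\gamma'$. Then $\dist(u,p)=h-\dist(u,F)\leq\dist(u,v)$, so $\dist_Q(u,v)\leq3\dist(u,v)$. In the remaining cases $u$ and $v$ are both in $F$ or both on one of the three geodesics.

(3) Attach $w_1,\dots,w_{n-1}$ in turn, using (1). Each new path has length at most $t$, and the result is a $3^nK$-tame forest with two components. Some consecutive $w_i$, $w_{i+1}$ are in different components. Apply (2) to a geodesic between them.
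\end{proof}

To work with cycles we need a way around bottlenecks. For integers $C\geq3$ and $r\geq1$, say that $G$ has {\it $C$-detours at scale $r$} if, for every vertex $c$, any two vertices at distance exactly $r$ from $c$ are joined by a path of length at most $Cr$ that avoids $B(c,r/C)$. The proof of the next lemma contains a local relative of the coarse Menger theorem for two paths \cite{AHJKW,GP}.

\begin{lemma}\label{merge}
For every $C$ and $K$ there is a $K'\geq K$ such that the following hold whenever $s\geq K'$ and $G$ has $C$-detours at all scales in $[s/K',s]$.
\begin{enumerate}
\item If $G$ is vertex-transitive and has diameter at least $s$, then every vertex $x$ is on a $K'$-tame cycle of length at least $s/K'$ that lies in $B(x,s/4)$.
\item Let $F$ be a union of disjoint cycles of length at least $s/K$. Let $Q$ be a path of length at most $9s$ between two of them, $A$ and $B$, that meets $F$ only in its ends. Suppose that $F\cup Q$ is $K$-tame. Then one can remove an open arc of length at most $s/(5K)$ from each of $A$ and $B$, and join the two remaining arcs into one cycle by two paths, so that the result is a $K'$-tame union of disjoint cycles. All changes are within $s/K$ of $Q$.
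\end{enumerate}
\end{lemma}

\begin{proof}
In this proof ``bounded'' and ``large'' refer to constants that depend only on $C$ and $K$. We may assume that $s$ is large, so that all the integer parts below are at least a fixed positive multiple of $s$.

(1) Let $r=\lfloor s/(10C)\rfloor$ and $m=\lfloor r/(10C)\rfloor$. By transitivity, $x$ is the midpoint of a geodesic of length $2r$. Cut this geodesic into a middle part $I$ of length $2m$ and two outer paths $A$ and $B$. A detour between its ends gives an $m$-chain from $A$ to $B$, with boundedly many points, all farther than $10m$ from $x$. Lemma \ref{join}(3) gives a tree containing $A\cup B$, tame with a bounded constant. Its new vertices are in $B(x,s/4)$ and are farther than $8m$ from $x$.

The path in this tree between the ends of $I$ forms a cycle with $I$. It meets each of $A$ and $B$ in a subpath starting at $I$. So each of its vertices that is within $m$ of $I$ is joined to $I$ along the original geodesic, inside the cycle. Thus the cycle is tame with a bounded constant.

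(2) Let $a\in A$ and $b\in B$ be the ends of $Q$. Put
$$\ell=\lfloor s/(10K)\rfloor,\qquad m=\lfloor \ell/(10CK)\rfloor,\qquad r=\lfloor m/K\rfloor .$$
The vertices of $A$ whose distance from $a$ along $A$ is in $[m,\ell]$ form two paths $A_1,A_2$. Define $B_1,B_2$ likewise. We call these four paths tails; each has an inner and an outer end. Let $P_i$ be the path from the inner end of $A_i$ through $a$, $Q$ and $b$ to the inner end of $B_i$. Let $U$ be the set of vertices of $F$ that are neither on the tails nor on $P_1\cup P_2$. By tameness, $\dist(Q,U)>\ell/K$.

Mark every $\lfloor r/(2C)\rfloor$-th vertex of $Q$, and also its ends. For a marked vertex $c$, let $u$ and $v$ be the vertices $m$ steps before and after it on $P_1$. Their distances from $c$ are in $[r,m]$, again by tameness. Go from $u$ and $v$ towards $c$ along geodesics until the distance is $r$, and connect the two points reached by a detour. This gives a walk from $u$ to $v$, of length at most $2Cm$, that avoids $B(c,r/C)$. Let $W$ be the union of $P_1$, $P_2$ and these boundedly many walks. Then $W$ is within $3Cm\leq0.3\,\ell/K$ of $Q$.

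\smallskip
{\it Claim.} There is a bounded $k$ such that the following holds if $s\geq k$. After possibly exchanging $B_1$ and $B_2$, there are a number $t\in[s/k,\ell/(15K)]$ and $t$-chains $\sigma_i$ from $A_i$ to $B_i$, $i=1,2$, such that each $\sigma_i$ has at most $k$ points, all within $t$ of $W$, and
$$\dist(A_1\cup\sigma_1\cup B_1,\;A_2\cup\sigma_2\cup B_2)>10t.$$

Suppose that there is a counterexample for every $k$. Parametrize the tails and the walks that make up $W$ by copies of $[0,1]$, and divide distances by $s$. Along a subsequence, the number of copies is constant and the resulting pseudometrics converge uniformly, by the Arzel\`a--Ascoli theorem. The limit space $\Omega$ is a connected union of finitely many Lipschitz curves, so it is a Peano continuum. We keep the names of its parts. By tameness, the tree formed by $P_1$, $P_2$ and the tails is embedded in $\Omega$.

Collapse each tail to a point, which gives another Peano continuum. No point $z$ of it is on all paths from $\{A_1,A_2\}$ to $\{B_1,B_2\}$. Indeed, if $z\notin Q$, then $P_1$ or $P_2$ avoids $z$. If $z\in Q$, reroute $P_1$ along the walk that belongs to a nearest marked point. Hence there are two disjoint arcs between these two pairs of points. After renumbering, their preimages are disjoint continua $\Omega_i\supset A_i\cup B_i$.

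Take $\varepsilon>0$ much smaller than $\lim\ell/(Ks)$, than the distance between $\Omega_1$ and $\Omega_2$, and than the distances between the tails. Each $\Omega_i$ contains an $\varepsilon/2$-chain from $A_i$ to $B_i$ whose inner points are off the tails, and therefore in $W$. Far along the subsequence, the corresponding vertices satisfy the claim with $t=\varepsilon s$. This contradiction proves the claim.
\smallskip

A path in $F\cup Q$ that is shorter than $m$ and has both ends on tails lies in a single tail. So $A_i\cup B_i$ is tame with a bounded constant, which we may take to be at least $k$. Apply Lemma \ref{join}(3) to $A_i$, $B_i$ and $\sigma_i$. Let $S_i$ be the path between the outer ends of $A_i$ and $B_i$ in the resulting tree.

The paths $S_1$ and $S_2$ are tame with a bounded constant, and they are more than $6t$ apart. Their vertices off the tails are within $0.3\,\ell/K+3t\leq\ell/(2K)$ of $Q$, so they are farther than $\ell/(2K)$ from $U$. Remove the open arcs of length $2\ell$ centered at $a$ and $b$, and add $S_1$ and $S_2$. This merges $A$ and $B$ into a cycle that is disjoint from the other cycles.

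It remains to check tameness for pairs $u,v$ with $u\in U$ and $\dist(u,v)\leq s/K'$. If $K'$ is large, then $v$ is in $U$ or on a tail, and the shortest path from $u$ to $v$ in $F\cup Q$ has length at most $K\dist(u,v)<m$. This path can enter a tail only through the outer end, and it cannot cross the tail. Since $S_i$ meets each of its tails in a subpath starting at the outer end, the path is still present after the change.
\end{proof}

Let $M=10^9$. Call a set $X\subset V$ an {\it $s$-skeleton} if it is $s$-connected and has at most $M$ points in every ball of radius $100s$. The next lemma reduces both theorems to finding dense skeletons.

\begin{lemma}\label{reduction}
Suppose that $G$ has an $L$-dense $s$-skeleton.
\begin{enumerate}
\item There is an absolute constant $K$ such that, if $s\geq K$, then $G$ contains an $(L+2s)$-dense $K$-tame tree.
\item For every $C$ there is a $K=K(C)$ with the following property. If $s\geq K$, and $G$ is vertex-transitive, has diameter at least $s$ and has $C$-detours at all scales in $[s/K,s]$, then $G$ contains an $(L+2s)$-dense $K$-tame cycle.
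\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a maximal subset of the skeleton with pairwise distances greater than $s$. It is $3s$-connected and $(L+s)$-dense. Color it greedily with $M$ colors so that points of the same color are more than $100s$ apart.

We construct $K_i$-tame graphs $F_i$, $i=0,1,\dots$, where $K_0\geq2$, $K_i\geq6K_{i-1}$, and $K_i$ depends only on $i$, and in case (2) on $C$. In case (1) they are forests, and $F_0=X$ has no edges. In case (2) they are unions of disjoint cycles of length at least $s/K_i$, and $F_0$ consists of the cycles given by Lemma \ref{merge}(1) for $x\in X$.

One color is assigned to each round $i\geq1$. In round $i$, go through the points $x$ of that color. While doing so, keep the components of $F_{i-1}$ grouped according to the mergers already decided in this round. If all components that meet $B(x,4s)$ are in one group, say that $x$ is idle. Otherwise take a geodesic between two vertices of $B(x,4s)$ that belong to different groups. It lies in $B(x,8s)$, so Lemma \ref{join}(2), applied to $F_{i-1}$, gives a path $Q\subset B(x,9s)$ of length at most $9s$ between two different groups. Merge these groups. In case (1) this is done by adding $Q$. In case (2) it is done by the change that Lemma \ref{merge}(2) gives for $F_{i-1}$, $Q$ and the constant $6K_{i-1}$. Either way the change is confined to $B(x,10s)$.

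Let $F_i$ be the result of all these changes. They happen far apart, and each merges two components that are distinct at that time. So $F_i$ is again a forest, or a union of disjoint cycles of the required length. Each change alone gives a $K_i$-tame graph for a suitable $K_i$. The paths required by tameness have length at most $s$, and a ball of radius $s$ meets at most one of the balls $B(x,10s)$. Hence $F_i$ is $K_i$-tame.

Every component of $F_{i-1}$ has a successor in $F_i$, and it lies within $s/K_{i-1}$ of that successor. Since $\sum_i1/K_i\leq1$, the descendant of the initial component of a point $y\in X$ always meets $B(y,s)$. Consequently, if $x$ is idle in some round, then from the end of that round $x$ has the same descendant as every $y\in X\cap B(x,3s)$.

After $j$ rounds, at most $M(j+1)$ components meet $B(x,10s)$. Indeed, each vertex of $F_j$ in this ball was added at one of at most $M$ points of $X$ and at one of $j+1$ times, and surviving vertices that were added together are in one component. In each round of its color in which $x$ is not idle, the number of components meeting $B(x,10s)$ decreases.

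Now use the colors one after the other, assigning $M(j+1)$ consecutive rounds to a color if $j$ rounds precede them. Then every point is idle at least once, so the last graph is connected. It meets $B(x,s)$ for every $x\in X$. The total number of rounds depends only on $M$, and we let $K$ be the last of the $K_i$.
\end{proof}

We turn to the construction of skeletons. Averaging over automorphisms will give a random connected set that is sparse in expectation. To make it sparse everywhere without losing connectivity, we use the following lemma. It also follows from the results of Aharoni and Berger \cite{AB}. The direct proof below adapts the alternating argument of Haxell \cite{H}.

\begin{lemma}\label{conflict}
Let a symmetric and reflexive relation, called conflict, be given on the edges of a finite multigraph. Suppose that there is a random spanning tree $T$ such that, for every edge $e$, the expected number of edges of $T$ in conflict with $e$ is at most $1/2$. Then there is a spanning tree in which no two distinct edges are in conflict.
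\end{lemma}

\begin{proof}
Suppose not, and let $I$ be a conflict-free spanning forest with the largest number of edges. For a sequence $e_1,\dots,e_k$ of edges, let $J_i$ be the set of edges of $I$ in conflict with $e_i$, and let $J_{<i}=J_1\cup\dots\cup J_{i-1}$. Call the sequence admissible if $J_1,\dots,J_{k-1}$ are nonempty, and every $e_i$ joins different components of $I\setminus J_{<i}$ and is in conflict with no member of $J_{<i}\cup\{e_1,\dots,e_{i-1}\}$. The sets $J_i$ are then disjoint. Call an admissible sequence complete if $k\geq1$ and $J_k=\emptyset$.

An admissible sequence that is not complete, including the empty one, can be extended. To see this, put $J=J_1\cup\dots\cup J_k$. At least $|J|+1$ edges of $T$ join different components of $I\setminus J$. The expected number of edges of $T$ in conflict with some member of $J\cup\{e_1,\dots,e_k\}$ is at most $(|J|+k)/2\leq|J|$. So a suitable $e_{k+1}$ exists. As the $J_i$ are disjoint, repeated extension leads to a complete sequence.

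Choose $I$ and a complete sequence so that $(|J_1|,\dots,|J_k|)$ is lexicographically smallest. The graph $I+e_k$ is conflict-free, so it has a cycle, and this cycle meets $J_{<k}$. Let $j$ be the smallest index such that the cycle contains an edge $f\in J_j$. Put $I'=I+e_k-f$.

For $i\leq j$ the cycle avoids $J_{<i}$, so $I'\setminus J_{<i}$ and $I\setminus J_{<i}$ have the same components. Hence $e_1,\dots,e_j$ is admissible for $I'$, with conflict sets $J_1,\dots,J_{j-1},J_j\setminus\{f\}$. Completing this sequence contradicts minimality.
\end{proof}

\begin{lemma}\label{skeleton}
For every positive integer $s_0$ there is an $L$ such that every finite connected vertex-transitive graph has an $L$-dense $s$-skeleton for some integer $s\in[s_0,L]$.
\end{lemma}

\begin{proof}
Write $\beta(r)=|B(v,r)|$ and $r_i=200s_0\cdot1000^i$. Fix $k$ with $1000^k\geq4900(200s_0)^2$, and let $L=5r_k$.

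Suppose first that $\beta(r_{i+1})\leq M\beta(r_i)$ for some $i<k$. Take a $2r_i$-net and $s=5r_i$. The balls of radius $r_i$ around the net points are disjoint. So a ball of radius $100s$ contains at most $\beta(501r_i)/\beta(r_i)\leq M$ net points, and the net is the skeleton we want.

Otherwise let $s=s_0$ and $\rho=r_k$. Then
\begin{equation}\label{growth}
\beta(\rho)\geq10^{9k}\beta(200s)\geq4900\rho^2\beta(200s).
\end{equation}
Fix a $3\rho$-net $N$ and an $8\rho$-net $Y$. If $|N|=1$, then $N$ is a suitable skeleton, so assume $|N|\geq2$. Since $Y$ is $17\rho$-connected, Sekanina's theorem orders it as $y_1,\dots,y_m$ with $\dist(y_i,y_{i+1})\leq51\rho$. Fix a geodesic $\gamma_i$ from $y_i$ to $y_{i+1}$. For every vertex $z$, fix a geodesic $\sigma(z)$ from $z$ to a nearest point of $Y$.

Let $g$ be a uniformly random automorphism of $G$. Independently, let $z_x$ be uniform in $B(x,\rho)$ for each $x\in N$. The geodesic $\sigma_x=g\sigma(g^{-1}z_x)$ leads from $z_x$ to a point $gy_{i(x)}$. Every index $i$ occurs as some $i(x)$: if $\dist(x,gy_i)\leq3\rho$, then $gy_i$ is within $4\rho$ of $z_x$, while all other points of $gY$ are farther.

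List $N$ in nondecreasing order of $i(x)$. Join consecutive points $x,x'$ of the list by the following walk, which we call a route. It goes from $x$ to $z_x$ along a geodesic, then along $\sigma_x$, then along $g\gamma_{i(x)}$ if $i(x')=i(x)+1$, then backwards along $\sigma_{x'}$, and finally along a geodesic to $x'$. A route consists of at most five geodesics and has length at most $69\rho$. Call all but the first and last geodesics its middle. Viewed as edges, the routes form a random spanning path on $N$.

Fix $v\in V$. The balls $B(x,\rho)$, $x\in N$, are disjoint, and $g^{-1}v$ is uniform in $V$. Therefore
$$\sum_{x\in N}{\bf P}(v\in\sigma_x)\leq\frac{{\bf E}\,|\{z\in V:\ g^{-1}v\in\sigma(z)\}|}{\beta(\rho)}\leq\frac{9\rho}{\beta(\rho)},
\qquad
\sum_i{\bf P}(v\in g\gamma_i)\leq\frac{52\rho|Y|}{|V|}\leq\frac{52\rho}{\beta(\rho)}.$$
Each $\sigma_x$ is used by at most two routes, and each $g\gamma_i$ by one. So the expected number of routes whose middle contains $v$ is at most $70\rho/\beta(\rho)$.

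Now fix any walk $e$ of length at most $69\rho$. At most $70\rho\beta(200s)$ vertices are within $200s$ of it. By \eqref{growth}, the expected number of routes whose middle comes within $200s$ of $e$ is at most $1$. The balls $B(x,\rho+200s)$, $x\in N$, are more than $\rho/2$ apart, so $e$ meets at most $139$ of them. Hence at most $278$ routes have their first or last geodesic within $200s$ of $e$. In total, the expected number of routes that come within $200s$ of $e$ is at most $279$.

Give each route one of $600$ labels, uniformly and independently. Consider the multigraph on $N$ whose edges are all the labelled routes that can occur. Let two edges be in conflict if they have the same label and come within $200s$ of each other. Lemma \ref{conflict} gives a conflict-free spanning tree. A ball of radius $100s$ meets at most $600$ of its routes.

On each geodesic of each of these routes, select every $s$-th vertex and both ends. The selected vertices form an $s$-connected set containing $N$. It has at most $600\cdot5\cdot202<M$ points in each ball of radius $100s$.
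\end{proof}

The last ingredient is that a law forces detours, unless the graph looks like a cycle. Dru\c{t}u and Sapir \cite{DS} proved that the asymptotic cones of a group that satisfies a law and is not virtually cyclic have no cut points. We follow their strategy of finding a free subgroup in an ultraproduct. The case where none is found is handled here by counting.

\begin{lemma}\label{law}
For every law $w$ there is a $C$ with the following property. Let $G$ have a vertex-transitive group of automorphisms satisfying $w$, and let $r\geq C$. Then $G$ has $C$-detours at scale $r$, or it contains a $Cr$-dense isometric cycle, possibly a single vertex.
\end{lemma}

\begin{proof}
Suppose that $G_n$, $\Gamma_n$, $r_n$ is a counterexample for $C=n$. Then $G_n$ has diameter greater than $nr_n$. There are vertices $u_n,v_n$ at distance $r_n$ from some $o_n$, with no detour between them.

Fix a nonprincipal ultrafilter; ``almost all $n$'' refers to it. Let $(Z,o)$ be the ultralimit of $(G_n,o_n)$, with distances divided by $r_n$. It is a geodesic space, and each of its points is on a biinfinite geodesic. Let $\Gamma$ be the group of sequences $g_n\in\Gamma_n$ with $\dist(o_n,g_no_n)=O(r_n)$. It satisfies $w$, and it acts transitively on $Z$ by isometries.

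The limits of $u_n$ and $v_n$ are in different components of $Z\setminus\{o\}$. Otherwise, for some $\eta>0$, they would be joined by an $\eta$-chain at distance at least $3\eta$ from $o$, and this would give a detour for almost all $n$. By transitivity, $Z\setminus\{p\}$ is disconnected for every $p$. Each of its components is unbounded, because from each point other than $p$ there is a geodesic ray avoiding $p$.

There is a $g\in\Gamma$ such that $o$ separates $go$ from $g^{-1}o$. To find it, take $a,b\in\Gamma$ with $ao$ and $bo$ in different components $Z_a$ and $Z_b$ of $Z\setminus\{o\}$. If neither $a$ nor $b$ works, then $a^{-1}o\in Z_a$ and $b^{-1}o\in Z_b$. So $o$ separates $a^{-1}o$ from $bo$, and a geodesic from $o$ to $abo$ passes through $ao$. Thus $abo\in Z_a$. In the same way $b^{-1}a^{-1}o\in Z_b$, and $g=ab$ works.

By induction on $j$, the point $g^jo$ separates $o$ from $g^{j+1}o$ for $j\geq1$. So the translates of a geodesic from $o$ to $go$ by the powers of $g$ form a geodesic line $\Lambda$, on which $g$ acts as a nontrivial translation.

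We show that $Z=\Lambda$. Suppose that $p\notin\Lambda$. Let $D'$ be the component of $Z\setminus\{p\}$ that contains $\Lambda$, and let $D$ be another component. Then
\begin{equation}\label{pingpong}
g^jD\subset D'\qquad\text{for all } j\neq0.
\end{equation}
Indeed, all points outside $D'\cup\{p\}$ are farther from $\Lambda$ than $p$ is. The point $g^jp$ is exactly as far as $p$, and it differs from $p$ since $g^j$ has unbounded orbits. So $g^jp\in D'$. The connected set $g^jD\cup\{g^jp\}$ avoids $p$, by the same comparison of distances, and \eqref{pingpong} follows.

Suppose that some $h\in\Gamma$ has $ho\in D$ and $h^{-1}p\notin\Lambda$. Then the line $h\Lambda$ lies in $D$, and it is translated by $g'=hgh^{-1}$. The proof of \eqref{pingpong} gives $(g')^jD'\subset D$ for all $j\neq0$. By the ping-pong lemma, $g$ and $g'$ generate a free group of rank two, which contradicts the law. Therefore
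\begin{equation}\label{line}
ho\in D\quad\text{implies}\quad h^{-1}p\in\Lambda .
\end{equation}

Fix a positive integer $k$ and a point $q\in D$ at distance $k+1$ from $p$. Represent $p$ and $q$ by vertices $p_n$ and $q_n$. If $ho\in B(q,k)\subset D$, then by \eqref{line} the point $h^{-1}p$ is in $\Lambda\cap B(o,2k+1)$. This segment is within $1/2$ of a set of $4k+3$ points. Hence, for almost all $n$, there are $4k+3$ balls of radius $r_n$ whose union contains $h^{-1}p_n$ for every $h\in\Gamma_n$ with $ho_n\in B(q_n,kr_n)$. If there were not, a sequence of exceptions would define an element of $\Gamma$ contradicting what we just showed.

Let $\beta_n(r)$ be the size of a ball of radius $r$ in $G_n$. The group $\Gamma_n$ is finite and its vertex stabilizers have equal size. So counting these elements $h$ gives
\begin{equation}\label{linear}
\beta_n(kr_n)\leq(4k+3)\beta_n(r_n)\qquad\text{for almost all } n.
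\end{equation}
On the other hand, choose $q_j\in D$ at distance $3j$ from $p$. The sets $g^iD$ are disjoint by \eqref{pingpong}. So the $k^2$ points $g^iq_j$, $1\leq i,j\leq k$, are at least $3$ apart. They lie within $Ak$ of $o$, for an integer $A$ independent of $k$. Thus $\beta_n((Ak+2)r_n)\geq k^2\beta_n(r_n)$ for almost all $n$. For large $k$ this contradicts \eqref{linear}, applied with $Ak+2$. We have proved that $Z$ is a line.

Consequently we can fix an $n\geq40$ such that, writing $r=r_n$, there is a map $f:B(o_n,200r)\to\mathbb R$ with these properties: $f(o_n)=0$, it changes distances by at most $r/10$, and its image comes within $r/10$ of every point of $[-199r,199r]$. By transitivity there is such a map around every vertex.

Let $N$ be an $r$-net of $G_n$. In $[-190r,190r]$, the gaps between consecutive $f$-values of net points are between $0.9r$ and $2.4r$. Call distinct $x,y\in N$ neighbors if $\dist(x,y)\leq3r$ and no $z\in N$ has both $\dist(x,z)$ and $\dist(y,z)$ smaller than $\dist(x,y)$. Within $150r$ of the center of any of our maps, this holds exactly when $f(x)$ and $f(y)$ are consecutive. So every net point has two neighbors, and net points within $10r$ of each other are at most $12$ neighbor steps apart. Since $N$ is $3r$-connected, the neighbor relation makes it a single cycle, of length at least $100$. Orient this cycle.

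Map each vertex of $G_n$ to a nearest net point. To each oriented edge assign the signed displacement of its image along $N$, which is at most $12$ in absolute value. A geodesic from a net point to the next one has total displacement $1$. So some closed walk has nonzero total displacement, and hence some isometric cycle has too. The image of this cycle winds around $N$, so it comes within $12$ steps of every net point. The cycle is therefore $40r$-dense, which contradicts the choice of $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Take an integer $K$ as in Lemma \ref{reduction}(1). Given an integer $d\geq1$, apply Lemma \ref{skeleton} with $s_0=Kd$, and then Lemma \ref{reduction}(1). We get a $3L$-dense $K$-tame tree. It satisfies \eqref{main} because $s/K\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Take $C$ from Lemma \ref{law} and an integer $K$ as in Lemma \ref{reduction}(2). Given an integer $d\geq1$, apply Lemma \ref{skeleton} with $s_0=CKd$, and let $R=CL\geq3L$.

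If $G$ contains an $R$-dense isometric cycle, possibly a single vertex, we are done. Otherwise $G$ has diameter greater than $R\geq s$, and by Lemma \ref{law} it has $C$-detours at every scale in $[C,L]$. This interval contains $[s/K,s]$. So Lemma \ref{reduction}(2) gives a $3L$-dense $K$-tame cycle, and this cycle satisfies \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cube}]
Hypercubes are Cayley graphs of abelian groups, so the first statement follows from Theorem \ref{cycles}. For the second, let $H\subset Q_n$ be the $R$-dense cycle given by that theorem for $d=1$. If $|H|\leq2K$, then $Q_n$ has diameter at most $2R+K$, and any $4$-cycle will do.

Otherwise, every oriented edge of the subgraph induced by $V(H)$ has a unique displacement along $H$ that lies in $[-K,K]$. The total displacement of $H$ is nonzero. Take a shortest closed walk in this subgraph with nonzero total displacement. It is a cycle that is isometric in the subgraph, so it is induced in $Q_n$. It winds around $H$ in steps of size at most $K$, so it is $(R+K)$-dense.
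\end{proof}

\end{document}
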